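\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{The domain of bi-Kolmogorov operators\\ via a compact perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L=\Delta+\frac{\nabla\mu}{\mu}\cdot\nabla$ act on $L^2(\R^N,d\mu)$, with a drift that may be singular at the origin and unbounded at infinity. Addona, Gregorio, Rhandi and Tacelli used a chain of weighted Rellich inequalities to show that the generators $L$ and $-L^2$ have domains $H^2(\R^N,d\mu)$ and $H^4(\R^N,d\mu)$. We give a short proof of their theorem. Making $\mu$ constant near the origin changes $L$ by an operator which is compact between the relevant Sobolev spaces, so the Fredholm alternative reduces the problem to a regular drift. The argument removes one of their hypotheses and, for $L$, the restriction on the dimension. We also include brief proofs of the weighted Rellich inequality and of the optimality of its constant.
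\end{abstract}

\section{Introduction}

This note is about the domains of the Kolmogorov operator
\[
Lu=\Delta u+b\cdot\nabla u,\qquad b:=\frac{\nabla\mu}{\mu},
\]
and of the bi-Kolmogorov operator $A=L^2$ in $L^2_\mu:=L^2(\R^N,d\mu)$, where $d\mu=\mu(x)\,dx$. For a Gaussian density $L$ is the Ornstein--Uhlenbeck operator, and its domain is the weighted Sobolev space $H^2_\mu$, see \cite{Lun}. Other regular densities are treated in \cite{DV,MPRS}, and in \cite{WZ} higher order Sobolev norms are compared with norms defined through $L$.

Addona, Gregorio, Rhandi and Tacelli \cite{AGRT} allow $b$ to be singular at the origin. They work with probability densities and with the following assumptions, in which derivatives are weak derivatives and $U:=\frac14|b|^2-\frac{\Delta\mu}{2\mu}$.

\medskip\noindent
\textbf{Hypothesis} $(H1)$. $\mu\in H^1_\loc(\R^N)$, $b\in L^r_\loc(\R^N,\R^N)$ for some $r>N$, and $\mu$ has a positive lower bound on each compact set.

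\medskip\noindent
\textbf{Hypothesis} $(H2)$.
\begin{itemize}
\item[(i)] $\sqrt\mu\in H^1_\loc(\R^N)$ and $\Delta\mu\in L^1_\loc(\R^N)$;
\item[(ii)] $|x|^2U(x)\le\frac14|\log|x||^{-2}$ in some ball $B_{R_0}$;
\item[(iii)] $U$ is bounded above outside each ball $B_R$.
\end{itemize}

\noindent
\textbf{Hypothesis} $(H3)$. To each $\varepsilon>0$ corresponds a constant $C_\varepsilon$ such that
\begin{itemize}
\item[(i)] $\mu\in W^{2,1}_\loc(\R^N)$ and $|Db|\le\varepsilon|x|^{-2}+C_\varepsilon|b|$;
\item[(ii)] $\mu\in W^{3,1}_\loc(\R^N)$ and $|D^2b|\le\varepsilon|x|^{-3}+C_\varepsilon|b|$.
\end{itemize}

Their main result \cite[Theorems 5.4 and 5.10]{AGRT} says that, under these hypotheses, $L$ and $-A$ generate analytic contraction semigroups with
\begin{equation}\label{main}
D(L)=H^2_\mu\quad(N\ge5),\qquad\qquad D(A)=H^4_\mu\quad(N\ge7),
\end{equation}
where $(H3)$(ii) is needed only for the second equality. Their proof starts from the fact that $C_c^\infty(\R^N)$ is a core for $L$ \cite{ALM} and from the weighted Hardy inequality of \cite{CGRT}. It continues with a weighted Rellich inequality, a weighted interpolation inequality, a Calder\'on--Zygmund estimate and five further inequalities of Rellich type. Several of these must be established on the operator domains by approximation, because the derivatives of $b$ have critical size at the origin. We know of no other proof of \eqref{main} under these hypotheses.

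We avoid differentiating the singular equation. Let $\chi$ be a cut-off function equal to $1$ near the origin. The density $\nu=\mu^{1-\chi}$ defines the same Sobolev spaces as $\mu$, and its Kolmogorov operator $L_\nu$ satisfies
\[
L=L_\nu+K,\qquad Ku=\nabla(\chi\log\mu)\cdot\nabla u .
\]
The drift of $L_\nu$ has no singularity, and an easy induction shows that $1-L_\nu$ is an isomorphism from $H^{k+2}_\mu$ onto $H^k_\mu$. Between the same spaces $K$ is compact. Since $1-L$ is injective, it is an isomorphism too, and the cases $k=0$ and $k=2$ give \eqref{main}.

This proof needs neither the core theorem nor any of the weighted Hardy, Rellich and interpolation inequalities just mentioned. Its tools are the Sobolev embeddings, the unweighted Hardy inequalities, interior $H^2$ regularity for $\Delta$ and the Fredholm alternative. It also gives more: $(H2)$ is not used, $D(L)=H^2_\mu$ holds in every dimension, and higher powers of $L$ require no further work.

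The separate ingredients are not new. The drift estimate \eqref{drift} is a case of \cite[Lemma B]{Ad}; see also \cite[Lemma A.24]{Vil} and \cite[Proposition 5.1]{AGRT}. Identity \eqref{bochner} is the integrated Bochner formula, which is also behind \cite[Proposition 5.3]{AGRT}. Bounded changes of $\log\mu$ are familiar from \cite{HS}, and treating lower order terms as compact perturbations is standard on bounded domains. Our contribution is the reduction of \eqref{main} to these facts by the above splitting.

Section \ref{s:op} defines the operators. Section \ref{s:rel} covers the weighted Rellich inequality of \cite{AGRT}, which is of interest in its own right. For the inequality we only condense the original argument, while for the optimality we give a shorter proof under fewer assumptions. Section \ref{s:dom} contains the proof of \eqref{main} and does not depend on Section \ref{s:rel}.

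\section{The bi-Kolmogorov operator}\label{s:op}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2_\mu$. The space $H^k_\mu$ consists of the functions whose weak derivatives up to order $k$ lie in $L^2_\mu$, and $\|\cdot\|_k$ is its norm. We fix $\eta\in C_c^\infty:=C_c^\infty(\R^N)$ with $\eta=1$ on $B_1$ and put $\eta_n(x)=\eta(x/n)$. The total mass of $\mu$ plays no role, so densities will not be normalised.

Assume $(H1)$. The function $\log\mu\in H^1_\loc$ has gradient $b\in L^r_\loc$, so it is continuous by Morrey's theorem. Thus $\mu$ is continuous and positive, and weighted and unweighted norms are equivalent on each ball. It follows that $H^k_\mu$ is a Hilbert space. Multiplying by $\eta_n$ and mollifying, one sees that $C_c^\infty$ is dense in it.

Let $L$ be the non-positive self-adjoint operator such that $-L$ is associated with the closed form $\langle\nabla u,\nabla v\rangle$ on $H^1_\mu$. By the density of $C_c^\infty$, for $u\in H^1_\mu$ and $f\in L^2_\mu$,
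\begin{equation}\label{defL}
u\in D(L)\text{ and }Lu=f\iff\dv(\mu\nabla u)=\mu f\ \text{ in distributions}.
\end{equation}
If $u\in H^2_\loc$, the last equation reads $\Delta u+b\cdot\nabla u=f$. In \cite{AGRT} the same operator is introduced as the closure of its restriction to $C_c^\infty$; in our setting the agreement of the two definitions is part of Theorem \ref{t:main}.

The operator $A$ associated with the form $\langle Lu,Lv\rangle$ on $D(L)$ is $L^*L=L^2$. Hence
\begin{equation}\label{domains}
D(L)=(1-L)^{-1}L^2_\mu,\qquad D(A)=(1-L)^{-1}D(L).
\end{equation}
By the spectral theorem, $L$ and $-A$ generate analytic contraction $C_0$-semigroups of angle $\frac\pi2$. What has to be proved is the description of their domains.

\section{Weighted Rellich's inequality}\label{s:rel}

Set $C_0=\big(\frac{N-2}2\big)^2$ and $\kappa=C_0-1=\frac{N(N-4)}4$. The next two statements assume only $(H2)$, where $\mu>0$ a.e.\ so that $U$ is defined. Since $|b|^2\mu=4|\nabla\sqrt\mu|^2$ is locally integrable, for $u,v\in C_c^\infty$ the function $Lu=\Delta u+b\cdot\nabla u$ lies in $L^2_\mu$ and $\langle Lu,v\rangle=-\langle\nabla u,\nabla v\rangle$.

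We begin with the Hardy inequality of \cite[Theorem 3.3]{CGRT}, which we prove by the usual vector field method, cf.\ \cite{BFT}.

\begin{lemma}
Let $N\ge3$ and assume $(H2)$. There is $C_1>0$ such that
\begin{equation}\label{hardy}
C_0\big\||x|^{-1}\varphi\big\|^2\le\|\nabla\varphi\|^2+C_1\|\varphi\|^2,\qquad\varphi\in C_c^\infty .
\end{equation}
\end{lemma}

\begin{proof}
Write $s=|x|$ and $R=\min\{R_0,\frac12\}$, and define
\[
h(s)=\frac1{2|\log\min\{s,R\}|},\qquad F(x)=\Big(\frac{N-2}2+h(s)\Big)\frac{x}{s^2}.
\]
The function $sh'-h^2$ equals $\frac14|\log s|^{-2}$ for $s<R$ and is constant for $s>R$. So, by $(H2)$(ii) and (iii), for some $C_1>0$,
\[
\dv F-|F|^2=\frac{C_0+sh'-h^2}{s^2}\ge\frac{C_0}{s^2}+U-C_1 .
\]
Expanding $\int|\nabla\psi+F\psi|^2dx\ge0$ gives $\int|\nabla\psi|^2dx\ge\int(\dv F-|F|^2)|\psi|^2dx$ for $\psi\in C_c^\infty$. By the classical Hardy inequality this extends to $H^1(\R^N)$. For $\psi=\varphi\sqrt\mu$, an integration by parts gives
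\[
\int|\nabla\psi|^2dx=\int\big|\nabla\varphi+\tfrac12b\varphi\big|^2d\mu=\|\nabla\varphi\|^2+\int U|\varphi|^2d\mu .
\]
As $U\mu\in L^1_\loc$, the terms containing $U$ cancel, and \eqref{hardy} follows.
\end{proof}

The following statement and the idea of its proof are those of \cite[Theorem 4.1]{AGRT}.

\begin{theorem}
Let $N\ge5$ and assume $(H2)$. For $u\in C_c^\infty$ and $\varepsilon>0$,
\begin{align}
\kappa^2\big\||x|^{-2}u\big\|^2&\le\|Lu\|^2+\frac{2\kappa C_1}{C_0}\big(\|\nabla u\|^2+C_1\|u\|^2\big),\label{rel1}\\
(\kappa^2-\varepsilon)\big\||x|^{-2}u\big\|^2&\le\|Lu\|^2+\frac{(\kappa C_1)^2}{\varepsilon}\|u\|^2.\label{rel2}
\end{align}
\end{theorem}

\begin{proof}
For $\delta>0$ let $\rho=(|x|^2+\delta)^{-1/2}$ and $Y=\|\rho^2u\|$. We have $\rho\le|x|^{-1}$, $|\nabla\rho|\le\rho^2$ and
\[
\|\nabla(\rho u)\|^2=-\re\langle Lu,\rho^2u\rangle+\|u\nabla\rho\|^2\le\|Lu\|Y+Y^2 .
\]
So \eqref{hardy} with $\varphi=\rho u$ gives $\kappa Y^2\le\|Lu\|Y+C_1\|\rho u\|^2$. We multiply by $2\kappa$ and use $2\kappa\|Lu\|Y\le\|Lu\|^2+\kappa^2Y^2$ to get
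\[
\kappa^2Y^2\le\|Lu\|^2+2\kappa C_1\|\rho u\|^2 .
\]
For \eqref{rel1}, estimate $\|\rho u\|\le\||x|^{-1}u\|$ by \eqref{hardy}. For \eqref{rel2}, bound the last term by $2\kappa C_1Y\|u\|\le\varepsilon Y^2+\varepsilon^{-1}(\kappa C_1)^2\|u\|^2$. Then let $\delta\to0$.
\end{proof}

Since $\|\nabla u\|^2\le\|Lu\|\|u\|$, both inequalities extend to the domain of the closure of $(L,C_c^\infty)$.

\subsection{Optimality of the constant}

The next result is \cite[Theorem 4.4]{AGRT}, without the pointwise bound on $b$ assumed there.

\begin{theorem}
Let $N\ge5$ and assume $(H1)$. If $c\||x|^{-2}u\|^2\le\|Lu\|^2+C\|u\|_1^2$ for all $u\in C_c^\infty$, then $c\le\kappa^2$.
\end{theorem}

\begin{proof}
We use the Emden--Fowler variable $\log|x|$. Take $0\ne g\in C_c^\infty(-2,-1)$ and set $g_n(t)=g(t/n)$ and $u_n(x)=|x|^{2-N/2}g_n(\log|x|)$. Then $u_n\in C_c^\infty(B_{e^{-n}})$ and
\[
\Delta u_n=|x|^{-N/2}\big(g_n''+2g_n'-\kappa g_n\big)(\log|x|).
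\]
As $\mu$ is continuous, polar coordinates give
\[
\tfrac1n\big\||x|^{-2}u_n\big\|^2\to M,\qquad\tfrac1n\|\Delta u_n\|^2\to\kappa^2M,\qquad M:=\mu(0)\,|S^{N-1}|\int|g|^2dt>0 .
\]
Moreover $|u_n|+|\nabla u_n|\le C|x|^{1-N/2}$, and $(1+|b|^2)|x|^{2-N}\in L^1(B_1)$ by H\"older's inequality, because $r>N$. So $\|u_n\|_1$ and $\|b\cdot\nabla u_n\|$ stay bounded. Inserting $u_n$ in the inequality, dividing by $n$ and letting $n\to\infty$, we find $cM\le\kappa^2M$.
\end{proof}

\section{Domain characterization}\label{s:dom}

We first consider drifts without singularity. Throughout, $m\ge1$ is an integer.

\begin{proposition}\label{p:reg}
Assume $(H1)$, $b\in W^{m,\infty}_\loc$ and $|D^jb|\le C(1+|b|)$ for $1\le j\le m$. Then $1-L$ is an isomorphism from $H^{k+2}_\mu$ onto $H^k_\mu$ for $0\le k\le m$.
\end{proposition}

\begin{proof}
Here $\mu$ and $1/\mu$ are locally Lipschitz, so the test functions in \eqref{defL} may be multiplied or divided by $\mu$. Together with interior regularity for $\Delta$, this gives
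\begin{equation}\label{max}
D(L)=\{u\in H^1_\mu:\ \Delta u+b\cdot\nabla u\in L^2_\mu\}\subset H^2_\loc .
\end{equation}
Writing $L$ also for the differential expression, we have, in distributions,
\begin{equation}\label{comm}
D_iLu=LD_iu+D_ib\cdot\nabla u,\qquad u\in H^2_\loc .
\end{equation}

\emph{Boundedness.} For $u\in C_c^\infty$,
\[
\|bu\|^2=\int|u|^2\,b\cdot\nabla\mu\,dx=-\int\big(|u|^2\dv b+2\re(\bar u\,b\cdot\nabla u)\big)d\mu\le C\big(\|u\|+\|bu\|\big)\|u\|_1 .
\]
Hence $\|bu\|\le C\|u\|_1$. By density and the assumption on $D^jb$,
\begin{equation}\label{drift}
\|(D^jb)u\|\le C\|u\|_1,\qquad u\in H^1_\mu,\quad0\le j\le m .
\end{equation}
Leibniz' rule now shows that $L:H^{k+2}_\mu\to H^k_\mu$ is bounded for $0\le k\le m$. It remains to prove that $(1-L)^{-1}H^k_\mu\subset H^{k+2}_\mu$, which we do by induction on $k$.

\emph{The case $k=0$.} For $u\in C_c^\infty$, \eqref{comm} gives
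\begin{equation}\label{bochner}
\|Lu\|^2=-\sum_i\langle D_iLu,D_iu\rangle=\|D^2u\|^2-\sum_i\langle D_ib\cdot\nabla u,D_iu\rangle .
\end{equation}
By \eqref{drift} the last sum is at most $C\|u\|_2\|u\|_1$ in modulus. Therefore $\|u\|_2\le C(\|Lu\|+\|u\|_1)$, and by density this holds on $H^2_\mu$. Now let $u\in D(L)$. Then $\eta_nu\in H^2_\mu$ by \eqref{max}, and
\[
L(\eta_nu)=\eta_nLu+2\nabla\eta_n\cdot\nabla u+u\Delta\eta_n+u\,b\cdot\nabla\eta_n
\]
is bounded in $L^2_\mu$ by \eqref{drift}. So $\sup_n\|\eta_nu\|_2<\infty$, and $u\in H^2_\mu$.

\emph{The inductive step.} Let $1\le k\le m$, $f\in H^k_\mu$ and $u=(1-L)^{-1}f$. By the case $k-1$ we have $u\in H^{k+1}_\mu$. Then \eqref{comm}, \eqref{drift} and Leibniz' rule give
\[
(1-L)D_iu=D_if+D_ib\cdot\nabla u\in H^{k-1}_\mu .
\]
Thus $D_iu\in D(L)$ by \eqref{max}, and the case $k-1$ yields $D_iu\in H^{k+1}_\mu$.
\end{proof}

We turn to singular drifts. All that we need from $(H3)$ is the following condition, which follows from $(H3)$(i) when $m=1$ and from $(H3)$ when $m=2$.

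\medskip\noindent
\textbf{Hypothesis} $(H3)_m$. $b\in W^{m,1}_\loc$, and for each $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
|D^jb|\le\varepsilon|x|^{-j-1}+C_\varepsilon(1+|b|),\qquad1\le j\le m .
\]

Two standard local facts take care of the two terms on the right. Both hold under $(H1)$. The first is
\begin{equation}\label{flat}
\big\||x|^{-j}w\big\|_{L^2(B_2)}\le C\|w\|_j,\qquad w\in C_c^\infty,\quad N>2j .
\end{equation}
Indeed, integrating $\dv(x|x|^{-2j})=(N-2j)|x|^{-2j}$ against $|w|^2dx$ gives Hardy's inequality $(\frac N2-j)\||x|^{-j}w\|_{L^2(\R^N)}\le\||x|^{1-j}\nabla w\|_{L^2(\R^N)}$, which we iterate and apply to $\eta_2w$. The second is that
\begin{equation}\label{compact}
w\mapsto(1+|b|)w\quad\text{is compact from }H^1_\mu\text{ to }L^2(B_2).
\end{equation}
This follows from H\"older's inequality and the embedding $H^1(B_2)\subset L^{2r/(r-2)}(B_2)$, which is compact because $r>N$. (For $N=1$ use instead $b\in L^2_\loc$ and the compact embedding into $L^\infty(B_2)$.)

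\begin{theorem}\label{t:iso}
Assume $(H1)$ and $(H3)_m$. Let $k=0$, or let $1\le k\le m$ and $N>2k+2$. Then $H^{k+2}_\mu\subset D(L)$, and $1-L$ is an isomorphism from $H^{k+2}_\mu$ onto $H^k_\mu$.
\end{theorem}

\begin{proof}
Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and set
\[
\nu=\mu^{1-\chi},\qquad a=\nabla(\chi\log\mu),\qquad Ku=a\cdot\nabla u .
\]
Since $\chi\log\mu$ is bounded, $\mu$ and $\nu$ define the same Sobolev spaces, with equivalent norms.

\emph{The regular part.} In $\{|x|>\frac12\}$, Hypothesis $(H3)_m$ gives
\[
\big|\nabla\log(1+|b|^2)\big|\le\frac{2|b||Db|}{1+|b|^2}\le C .
\]
So $b$ is locally bounded in this set, and by $(H3)_m$ so are $Db,\dots,D^mb$. The drift $\nabla\nu/\nu=b-a$ vanishes on $B_1$, hence it belongs to $W^{m,\infty}_\loc(\R^N)$. It equals $b$ outside $B_2$. Therefore Proposition \ref{p:reg} applies to $\nu$: with $L_\nu=\Delta+(b-a)\cdot\nabla$, the map $1-L_\nu:H^{k+2}_\mu\to H^k_\mu$ is an isomorphism.

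\emph{The singular part.} The field $a$ is supported in $B_2$. Since the derivatives of $\chi$ vanish on $B_1$, the previous step shows that $D^ja-\chi D^jb$ is bounded for $0\le j\le m$. Thus
\[
|a|\le C(1+|b|),\qquad|D^ja|\le\varepsilon|x|^{-j-1}+C_\varepsilon(1+|b|),\quad1\le j\le k .
\]
Let $u\in C_c^\infty$. A derivative of $Ku$ of order at most $k$ is a sum of terms $(D^ja)w$, where $0\le j\le k$ and $w$ is a derivative of $u$ of order at most $k+1-j$. In particular $\|w\|_{j+1}\le C\|u\|_{k+2}$. When $j\ge1$ we have $N>2(j+1)$, so \eqref{flat} applies with exponent $j+1$. We obtain
\[
\|Ku\|_k\le C\varepsilon\|u\|_{k+2}+C_\varepsilon\sum_{|\gamma|\le k+1}\big\|(1+|b|)D^\gamma u\big\|_{L^2(B_2)},
\]
with $C$ independent of $\varepsilon$. By \eqref{compact} and density, this holds for all $u\in H^{k+2}_\mu$. If $u_n\rightharpoonup0$ in the unit ball of $H^{k+2}_\mu$, the sum tends to $0$ by \eqref{compact}, so $\limsup_n\|Ku_n\|_k\le C\varepsilon$ for every $\varepsilon>0$. Hence $K:H^{k+2}_\mu\to H^k_\mu$ is compact.

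\emph{Conclusion.} For $u\in H^{k+2}_\mu$ we have $\Delta u+b\cdot\nabla u=L_\nu u+Ku\in L^2_\mu$. By \eqref{defL}, $u\in D(L)$ and
\[
(1-L)u=(1-L_\nu)u-Ku .
\]
So $1-L:H^{k+2}_\mu\to H^k_\mu$ is a compact perturbation of an isomorphism. It is injective because $L\le0$. By the Fredholm alternative it is an isomorphism.
\end{proof}

The main result, which contains \eqref{main}, is an immediate consequence.

\begin{theorem}\label{t:main}
Assume $(H1)$ and $(H3)$\textup{(i)}. Then, for every $N\ge1$,
\[
D(L)=H^2_\mu .
\]
If moreover $N\ge7$ and $(H3)$\textup{(ii)} holds, then
\[
D(A)=H^4_\mu .
\]
In each case the graph norm is equivalent to the Sobolev norm and $C_c^\infty$ is a core. On these domains $L$ and $-A$ generate analytic contraction $C_0$-semigroups of angle $\frac\pi2$ on $L^2_\mu$.
\end{theorem}

\begin{proof}
By \eqref{domains} and Theorem \ref{t:iso}, first with $k=0$ and then with $k=2$,
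\[
D(L)=(1-L)^{-1}L^2_\mu=H^2_\mu,\qquad D(A)=(1-L)^{-1}H^2_\mu=H^4_\mu .
\]
The same theorem shows that $\|u\|_2$ and $\|u\|_4$ are equivalent to $\|(1-L)u\|$ and $\|(1-L)^2u\|$, and so to the graph norms. The density of $C_c^\infty$ in these spaces and the generation property were noted in Section \ref{s:op}.
\end{proof}

\begin{remark}
Under $(H1)$ and $(H3)$(i), the case $k=1$ gives $H^3_\mu=\{u\in H^2_\mu:Lu\in H^1_\mu\}$ for $N\ge5$; this is proved for $N\ge7$ in \cite[Corollary 5.8]{AGRT}. For $n\ge2$, the cases $k=0,2,\dots,2n-2$ give $D(L^n)=H^{2n}_\mu$ under $(H1)$ and $(H3)_{2n-2}$, provided $N\ge4n-1$.
\end{remark}

We end with an example showing that the condition $N\ge7$ cannot be replaced by $N\ge6$.

\begin{example}
Let $N=6$. Choose $p\in C^\infty(0,\infty)$ which vanishes for $s\ge\frac12$ and equals $s^3|\log s|^{-1/2}\sin(1/s)$ for small $s$. As $s\to0$,
\[
p'=O(s),\qquad p''=O(s^{-1}),\qquad p'''=s^{-3}|\log s|^{-1/2}\cos(1/s)+O(s^{-2}).
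\]
Let $\mu=c\exp\big(p(|x|)-M|x|^2\big)$, where $c$ normalises the mass and $M$ is so large that $|b|\ge|x|$. Then $b$ is locally bounded, and $|Db|$ and $U=-\frac14|b|^2-\frac12\dv b$ are at most $C(1+|x|^{-1})$. Also, $D^2b$ has compact support and is $o(|x|^{-3})$ at the origin. Hence $(H1)$, $(H2)$ and $(H3)$ hold.

However, $\int_0^1|p'''|^2s^5\,ds=\infty$, so some component $b_i$ is not in $H^2(B_1)$. The function $u=x_i\eta\in C_c^\infty$ satisfies $Lu=b_i$ on $B_1$. Thus $Lu\notin H^2_\mu=D(L)$, and $u\in H^4_\mu\setminus D(A)$.
\end{example}

\end{document}
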